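\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Complementary Regions from a Tilted Grid]
{Complementary Regions of Link Diagrams from a Tilted Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Shinjo and Tanaka proved that every link has diagrams whose face sizes come from various prescribed sequences, among them $(2,4,5)$ and $(3,4,n)$, and diagrams with few odd-sided faces. We give a short, self-contained proof of their results. A single construction shows that, given any reduced knot projection $P$, every link has a diagram with the same faces as $P$ apart from quadrilaterals. The finite sequences, including $(3,4)$, and the statements about odd-sided faces are then read off from standard projections of torus knots. The infinite sequences follow from two local moves.
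\end{abstract}

\maketitle

\section{Introduction}

A link diagram cuts the $2$-sphere into polygons, and it is natural to ask how much the sizes of these polygons say about the link. The answer is that they say very little, since a few sizes suffice to draw all links.

In this paper, knots count as links. A \emph{projection} is a diagram with its crossing information forgotten, and its complementary regions are its \emph{faces}. It is \emph{reduced} if it is a connected $4$-valent graph and the four faces at each crossing are distinct. We write $p_k(P)$ for the number of $k$-sided faces of a projection or diagram $P$.

\begin{defn}[\cite{AST}]
An increasing sequence of integers is \emph{universal} if every link has a reduced diagram in which the number of edges of each face belongs to the sequence.
\end{defn}

Our aim is a simple proof of the following theorem.

\begin{thm}[Adams, Shinjo and Tanaka \cite{AST}]\label{thm:AST}\leavevmode
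\begin{enumerate}
\item[i)] Every knot has a reduced diagram whose only odd-sided faces are two triangles. Every $n$-component link has one whose odd-sided faces are triangles and number at most $n$ for even $n$, and at most $n+1$ for odd $n$.
\item[ii)] The sequences $(3,5,7,\dots)$, $(3,n,n+1,\dots)$ for $n\ge4$, and $(2,n,n+1,\dots)$ for $n\ge3$ are universal.
\item[iii)] The sequences $(2,4,5)$ and $(3,4,n)$ for $n\ge5$ are universal.
\end{enumerate}
\end{thm}

The substance lies in i) and iii). In \cite{AST}, these are proved by separate constructions for the odd-sided faces, for $(3,4,5)$, for $(3,4,n)$ and for $(2,4,5)$. Other proofs for the single sequence $(3,4,5)$ appear in \cite{JKL} and \cite{NOY}. In \cite{EHLN}, potholder diagrams are used to show that two odd-sided faces suffice for every link.

The closest earlier work is that of Shinjo and Tanaka \cite{ST}, who showed that $(3,4)$ and $(2,4,q)$, for odd $q\ge5$, are universal. Euler's formula gives
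\begin{equation}\label{eq:Euler}
\sum_k (4-k)\,p_k=8,
\end{equation}
which places no restriction on $p_4$. Their idea is to fix a knot projection $P$ and to realize every link while changing only $p_4$. They do this when $P$ contains a certain pattern of three strands. The proof uses the theorem that every link is a closed quasitoric braid \cite{Man}, a correction for the writhe, and two rounds of dragging kinks through a cabled diagram to repair its faces. We prove a statement of the same form, with no pattern required and with none of these tools.

\begin{thm}\label{thm:main}
Let $P$ be a reduced knot projection. Every link has a reduced diagram $D$ with $p_k(D)=p_k(P)$ for all $k\ne4$.
\end{thm}

Here is the idea. Tile the sphere by squares, one for each crossing of $P$, and draw a fine, slightly tilted grid on every square. The result has the right faces from the outset, so nothing needs repair. For a suitable tilt it is a single closed curve, which keeps returning close to every horizontal and vertical segment, in both directions. Now draw a knot with horizontal and vertical sides. Follow the curve along the first side, wait until it comes back along the second side, and so on. The waiting periods are closed loops, and if they are laid on top they do not affect the knot.

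Several ingredients are borrowed. Drawing a link on a lattice and laying unknotted material over it is the method of \cite{AST}. The tilted grid is the Goldberg--Coxeter construction, whose components were counted by means of permutations by Dutour and Deza \cite{DD}. Discarding a loop is a standard device in the study of knot projections; see for instance \cite{Tan}. Our contribution is the choice of tilt and the waiting argument. We prove what we need of each ingredient.

In Section 2, we prove Theorem \ref{thm:main}. In Section 3, we deduce Theorem \ref{thm:AST}, together with the improvements from \cite{EHLN} and \cite{ST} mentioned above, and we close with two questions. We use freely the fact that every knot projection is the projection of a diagram of the trivial knot.

\section{Following a Tilted Grid}

A \emph{loop} of a projection is an arc of one component that begins and ends at the same crossing. It may cross itself and the rest of the projection.

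\begin{lemma}\label{lem:loop}
Let $R'$ be obtained from a projection $R$ by deleting a loop and rounding the resulting corner. Then every diagram with projection $R'$ extends to a diagram of the same link with projection $R$.
\end{lemma}

\begin{proof}
Let the loop pass over $R'$ wherever they cross, and choose its self-crossings so that, as a closed curve, it is unknotted. Smoothing the crossing at its base leaves the given link with a trivial knot lying entirely above it. Restoring that crossing, with either sign, forms their connected sum.
\end{proof}

Fix a reduced knot projection $P$ with $\ell$ edges. The dual graph of $P$ tiles the sphere by quadrilaterals, one around each crossing. Regard each of them as a unit square, with $P$ running along its two midlines, and call the tiled sphere $X$. A $k$-sided face of $P$ corresponds to a vertex of $X$ surrounded by $k$ distinct squares, where $k\ge2$. A \emph{frame} is a square of $X$ together with an orientation-preserving isometry onto $[0,1]^2$. Thus each square has four frames.

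For an integer $m\ge3$, put
\[
N=m\ell,\qquad \alpha=N+\frac1N,\qquad x_j=\frac{2j+1}{2N}\quad(j\in\mathbb Z).
\]
Let $G\subset\mathbb R^2$ consist of the lines $x=\alpha y+x_j$ and their images under a quarter turn about the origin. (See Figure \ref{fig:grid}.) This is a square grid of mesh less than $1/N$. It is invariant under that quarter turn and under translation by $\mathbb Z^2$, and each point of $\mathbb Z^2$ is the center of a cell.

Draw $G\cap[0,1]^2$ on every square of $X$. By the symmetry of $G$, the drawing does not depend on the frame used, and its lines continue straight across the sides of the squares. Call the resulting projection $Q_m$.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=2]
\begin{scope}
\clip (-1,-1) rectangle (1,1);
\fill[gray!50] (0.1207,-0.0517)--(0.0517,0.1207)--(-0.1207,0.0517)--(-0.0517,-0.1207)--cycle;
\foreach \j in {-8,...,7}{
\draw ({-2.5+(2*(\j)+1)/4},-1)--({2.5+(2*(\j)+1)/4},1);
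\draw (1,{-2.5+(2*(\j)+1)/4})--(-1,{2.5+(2*(\j)+1)/4});}
\end{scope}
\draw[gray,thick] (-1,-1) rectangle (1,1);
\draw[gray,thick] (-1,0)--(1,0) (0,-1)--(0,1);
\begin{scope}[shift={(2.7,0)}]
\draw[very thick,->] (-1,0)--(-0.45,0) node[above] {$\sigma_i'$};
\draw[very thick,->] (-0.5,0)--(0,0)--(0,0.9) node[right] {$\sigma_{i+1}'$};
\draw[dashed] (0,0)--(0.4,0) .. controls (1.1,0) and (1.1,-0.9) .. (0.5,-0.9)
 .. controls (0.2,-0.9) and (0,-0.7) .. (0,-0.4)--(0,0);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Left: the grid $G$ on four unit squares, drawn with $N=2$ for legibility. Right: a schematic picture of the loop between two consecutive sides.}
\label{fig:grid}
\end{figure}

\begin{lemma}\label{lem:faces}
The projection $Q_m$ is reduced, and $p_k(Q_m)=p_k(P)$ for all $k\ne4$.
\end{lemma}

\begin{proof}
The open unit disk about a vertex of $X$ surrounded by $k$ squares is a cone made of $k$ quarter disks. In it, $Q_m$ looks like $G$ near the origin, with $k$ quadrants in place of four. The central cell becomes a $k$-gon, and the other cells remain squares. None of these faces touches itself, because a noncentral cell subtends an angle less than $\pi$ at the vertex and the cone angle is at least $\pi$. Every point of $X$ is within $1/\sqrt2$ of a vertex and the cells have diameter less than $1/4$, so this accounts for all faces. In particular, all faces are disks, so $Q_m$ is connected.
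\end{proof}

\begin{lemma}\label{lem:return}
The projection $Q_m$ is a single closed curve. Once oriented, it runs in order through $m$ nonoverlapping arcs $A_1,\dots,A_m$ with the following property. For every frame and every $h\in[0,1]$, each $A_i$ contains a straight segment that crosses the frame from left to right within distance $2/m$ of the line $y=h$.
\end{lemma}

\begin{proof}
For a frame $s$, let $rs$ and $us$ be the frames across its right and top sides, with coordinates continuing those of $s$. Applying $r$ moves one crossing along $P$ in the direction of the $x$-axis. Orient $P$, and call $s$ \emph{positive} if this direction agrees with that of $P$, and \emph{negative} otherwise. Since $P$ is a single curve, the permutation $r$ has exactly two cycles, the positive frames and the negative frames, each of length $\ell$. Likewise $u$ has two cycles of length $\ell$. Hence $r^N=u^N=1$.

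Each cycle of $u$ contains frames of both signs. Indeed, it travels through a given crossing once along each strand, and the other strand of $P$ passes from left to right on one occasion and from right to left on the other.

Now travel along $Q_m$ in either direction, always using the frame in which the direction of travel is $(\alpha,1)$. The frame changes by $r$ at a right side and by $u$ at a top side. Cut the journey at the top sides into \emph{sweeps}. There is one sweep $[s,j]$ starting at the point $(x_j,0)$ of each frame $s$, for each $0\le j<N$, and there are no others. A sweep advances $N+1/N$ units as it rises one unit. It therefore crosses $N$ right sides if $j<N-1$, and $N+1$ if $j=N-1$. Since $r^N=1$, the rule for the next sweep is
\begin{equation}\label{eq:next}
[s,j]\mapsto[us,j+1]\quad(j<N-1),\qquad [s,N-1]\mapsto[urs,0].
\end{equation}
So $N$ steps lead from $[s,N-1]$ to $[u^Nrs,N-1]=[rs,N-1]$. The directed components of $Q_m$ thus correspond to the two cycles of $r$. Each component has two directions, so there is only one component.

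By \eqref{eq:next}, either orientation of $Q_m$ contains $N$ consecutive sweeps $[u^js,j]$, $0\le j<N$, for some $s$. Group them into $m$ arcs $A_1,\dots,A_m$ of $\ell$ sweeps each. The starting frames in $A_i$ make up a cycle of $u$. Given a frame $t$ and a height $h$, we can therefore choose a sweep in $A_i$ whose starting frame lies in the same cycle of $r$ as $t$. This sweep rises from height $0$ to height $1$ over a horizontal distance $\alpha>\ell+1$. Take a piece of it that has horizontal length $\ell+1$ and contains its point of height $h$. That piece crosses $\ell$ successive frames completely, and $t$ is one of them. Along it, the height varies by $(\ell+1)/\alpha<2/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ be any oriented diagram of the given link, and let $c$ be the number of components of the link. Draw $E$ in the interior of one square of $X$, with each component a polygon whose sides are alternately horizontal and vertical, and with no crossing at a corner. Extend each side to a chord of the square. There is an $\varepsilon>0$ such that, if each chord is replaced by one within $\varepsilon$ of it and each corner is moved to the intersection of the two new chords, then $E$ changes only by a planar isotopy. Choose $m>3/\varepsilon$ to be at least the number of sides of $E$.

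Let $R$ consist of $c$ closely spaced parallel copies of $Q_m$, all within $1/m$ of it. Taking parallel copies adds only quadrilaterals, along the edges and at the crossings, and keeps the projection reduced. By Lemma \ref{lem:faces}, it suffices to show that $R$ is a projection of our link.

Assign one copy of $Q_m$ to each component of $E$. Let $\sigma_1,\dots,\sigma_d$ be the sides of that component, in order. Each $\sigma_i$ points from left to right in one of the four frames of the square. By Lemma \ref{lem:return}, the copy of $A_i$ contains a chord that is within $3/m<\varepsilon$ of the chord of $\sigma_i$ and is directed the same way. These chords give a diagram $E'$, isotopic to $E$ and contained in $R$, with sides $\sigma_i'$.

The copy of $Q_m$ runs through $\sigma_1',\dots,\sigma_d'$ in this order. Between $\sigma_i'$ and $\sigma_{i+1}'$, with indices taken modulo $d$, it leaves their common corner and returns to that same corner. (See Figure \ref{fig:grid}.) So the projection of $E'$ is obtained from $R$ by deleting one loop at each corner. Restoring these loops one at a time by Lemma \ref{lem:loop} gives a diagram of the link with projection $R$.
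\end{proof}

\section{Odd Regions and Universal Sequences}

We need two families of reduced knot projections. For odd $q\ge3$, let $B_q$ be the projection of the closed $2$-braid $\sigma_1^q$. Its faces are $q$ bigons and two $q$-gons. For $q\ge4$ not divisible by $3$, let $T_q$ be the projection of the closed $3$-braid $(\sigma_1\sigma_2)^q$. It is the graph of an antiprism, with $2q$ triangles and two $q$-gons. The next three theorems imply parts i), ii) and iii) of Theorem \ref{thm:AST}, respectively.

\begin{thm}
Every link has a reduced diagram whose only odd-sided faces are two triangles.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:main} to $B_3$.
\end{proof}

The infinite sequences come from local moves, as they do in \cite{AST}. The first move below is essentially the one used there. The second is a variant of their attachment of a trivial knot, arranged to treat $(3,5,7,\dots)$ and $(3,n,n+1,\dots)$ at once.

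\begin{thm}
The following sequences are universal.
\begin{enumerate}
\item[a)] $(2,n,n+1,n+2,\dots)$ for every $n\ge3$.
\item[b)] $(3,q,q+2,q+4,\dots)$ for every odd $q\ge5$.
\end{enumerate}
\end{thm}

\begin{proof}
Start with a reduced diagram $D$ of the link. The moves below leave the four faces at each crossing distinct.

a) Suppose a face has between $3$ and $n-1$ edges. By $n$ Reidemeister II moves, replace one of its crossings by a row of $2n+1$ crossings running along its boundary. This face and the opposite one each gain $2n$ edges, the new faces are bigons, and no other face changes size. Repeat until no such face remains.

b) By tying a small unknotted copy of $B_3$ into an edge if necessary, we may assume that $D$ has an even number of crossings, and hence an even number of faces. By \eqref{eq:Euler}, the number of odd-sided faces is even, and so the number of even-sided faces is even too.

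Increasing $q$ if necessary, assume that $3$ does not divide $q$. Cut an unknotted copy of $T_q$ open along an edge of a $q$-gon, and tie it into an edge of $D$. One of the two adjacent faces, whichever we choose, gains $q$ edges, and the other gains $3$. Both change parity, and all new faces are triangles or $q$-gons. Do this once for each face of $D$, so that each has more than $q$ edges. The even-sided faces are still even in number. Pair them off, join each pair by a path in the dual graph of $D$, and make the same move at every edge that the path crosses. This changes parity only at the two ends of each path, so all faces become odd-sided.
\end{proof}

\begin{thm}
The sequence $(3,4)$ is universal, and so is $(2,4,q)$ for every odd $q\ge5$. In particular, $(2,4,5)$ and all the sequences $(3,4,n)$ are universal.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:main} to $T_4$ and to $B_q$.
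\end{proof}

\medskip

\noindent{\bf Questions:}

\begin{enumerate}
\item The tilted grid always introduces quadrilaterals. Is any two-term sequence other than $(3,4)$ universal, for example $(2,5)$ or $(3,5)$? This is the part of a question from \cite{AST} that the method does not reach.

\item Our construction makes no attempt to save crossings. For $(3,4,5)$-diagrams of nontrivial knots, \cite{NOY} gives a bound that is quadratic in the crossing number. Does a quadratic bound hold in Theorem \ref{thm:main} for each fixed $P$?
\end{enumerate}

\end{document}
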